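\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Res}{{\mathcal R}}
\newcommand{\HS}{{\mathrm{HS}}}

\newtheorem{Prop}{Proposition}
\newtheorem{Theo}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{A short proof of Anderson localization\\ for periodically driven systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ducatez and Huveneers showed by multi-scale analysis that the strongly disordered Anderson model on $\Z^d$ stays localized when its hopping terms, of size $g$, are driven at a frequency $\nu$ that is not too low.
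We give a short and self-contained proof by fractional moments.
It uses one length scale, and one criterion covers both monochromatic and square-integrable driving.
It also lowers both frequency thresholds.
In the monochromatic case we reach $\nu\ge \exp(-cg^{-1/d})$, with the power of $g$ predicted by adiabatic theory.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the stability of Anderson localization under a periodic perturbation that acts on the whole lattice.
Consider on $\Z^d$ the Hamiltonian
\begin{equation}\label{Emodel}
H(t)=-g\Delta(t)+V_\omega ,
\end{equation}
where $V_\omega$ is a random potential and $\Delta(t)$ is a nearest-neighbor hopping of period $T=2\pi/\nu$.
When $\Delta$ is constant in time and $g$ is small, the spectrum is pure point with exponentially decaying eigenvectors \cite{FS}\cite{SW}\cite{AM}.
When $\Delta$ depends on time, the particle can exchange energy with the drive in multiples of $\nu$, and many new resonances appear.
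For which $g$ and $\nu$ are the Floquet eigenstates still localized?

Ducatez and Huveneers \cite[Theorem 1]{DH} proved that they are, for small $g$, in two cases:
monochromatic driving with $\nu\ge\exp(-g^{-1/(4p+8d)})$ for some $p>2d$, and square-integrable driving with $\nu\ge1$.
Our purpose is to give a simpler proof.
It yields Theorem~\ref{Tmain} below, which contains their theorem (Corollary~\ref{CDH}).

\paragraph{Localization in driven systems.}
Perturbations that decay in space were treated in \cite{SoW} for periodic driving and in \cite{BW} for quasi-periodic driving.
Fractional moments were applied in \cite{HJS} to unitary operators in which the disorder enters as a diagonal factor, a form that the propagator of \eqref{Emodel} does not have in general.
For \eqref{Emodel} itself, the only proof we know is that of \cite{DH}.
It runs the multi-scale analysis of \cite{FS} on the space-frequency lattice $\Z^d\times\Z$, separately for the two kinds of driving.
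This takes two Wegner estimates and two initial estimates.
For square-integrable driving it also takes a new notion of distance, bounds along the frequency axis, and a modified induction on scales.

\paragraph{Fractional moments.}
We regard the Floquet operator as a matrix indexed by $\Z^d$ whose entries act on functions of time, and we measure the entries of its resolvent in Hilbert--Schmidt norm.
The disorder is then independent from site to site, and the hopping has range one, however rough the driving.
This norm suits square-integrable driving: the resolvent of $-i\partial_t$ has a bounded kernel, so it stays Hilbert--Schmidt when multiplied on both sides by $L^2$ functions.
The fractional moment method of Aizenman and Molchanov \cite{AM} then reduces localization to an estimate in a single box.
For square-integrable driving, this box is one site.

Three known ideas enter this reduction.
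The first is the weak-$L^1$ bound for a resolvent placed between two Hilbert--Schmidt operators, together with the use of free resolvents to create such operators.
It comes from Aizenman, Elgart, Naboko, Schenker and Stolz \cite{AENSS}, who build on work of Naboko.
We derive it from the Poisson formula for the logarithm of a determinant, in the manner of the classical complex-variable proofs of Kolmogorov's inequality.
The second is the finite-volume criterion of Aizenman, Schenker, Friedrich and Hundertmark \cite[Theorem 1.1]{ASFH}.
The third is the argument of Simon and Wolff \cite{SW}, which was extended to perturbations of infinite rank in \cite{How}\cite{CH}.
We prove all three in the form we need, so that no localization result is used without proof.

\paragraph{Adiabatic theory.}
Slow monochromatic driving needs one more argument.
As observed in \cite{DH}, the resonant points $(u,k)\in\Z^d\times\Z$ form one segment above each site $u$, and two segments are close only if the two potentials are close.
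The initial estimate of \cite{DH} asks that all the segments in a box be far from each other.
We only ask that they do not percolate across the box by jumps of length $\ell\approx\ln T$.
A non-resonant layer then separates the center from the boundary, and one commutator identity gives the required bound.
Percolation is unlikely as soon as $g\ell^d$ is small, which leads to the condition $\nu\ge\exp(-cg^{-1/d})$.
The same power $g^{-1/d}$ appears in the heuristic Landau--Zener threshold of \cite[Section 1]{DH}, adapted there from \cite{ADH}.

\paragraph{Organisation of the paper.}
Section~\ref{Smodel} introduces the model and states the theorem.
Section~\ref{Sproof} deduces the theorem from four propositions, which are proved in Sections~\ref{Saverage} to~\ref{Ssmooth}.
We do not discuss the further results of \cite{DH} on the dynamics and on the effective Hamiltonian.

\section{Models and results}\label{Smodel}

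\subsection{The models}

Distances in $\Z^d$ and in $\Z^d\times\Z$ are taken in the supremum norm, and $\Lambda_L(x)=\{u\in\Z^d:|u-x|\le L\}$.
In \eqref{Emodel} we take $0<g\le1$.
The entries $\Delta_{xy}(t)=\overline{\Delta_{yx}(t)}$ are deterministic $T$-periodic functions. They vanish for $|x-y|>1$ and satisfy
\begin{equation}\label{EL2}
\frac1T\int_0^T|\Delta_{xy}(t)|^2\,dt\le1 .
\end{equation}

\medskip\noindent
\textbf{(RP) Potential regularity.}
$V_\omega$ is the multiplication by i.i.d.\ variables $v_x$ whose density $\rho\le1$ is supported in $[-M,M]$.

\medskip\noindent
\textbf{(C1) Smooth driving.}
Each $\Delta_{xy}$ is a linear combination of $1$, $\cos\nu t$ and $\sin\nu t$.

\medskip\noindent
\textbf{(C2) $L^2$ driving.}
Nothing is required beyond \eqref{EL2}.

\medskip
We always assume \eqref{EL2} and (RP).
The letter $C$ stands for finite constants that depend only on $d$ and $M$.

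\begin{Remark}
These are the assumptions of \cite{DH}, except that $\rho$ need not be piecewise $\mathcal C^1$.
The bound \eqref{EL2} is written there as $\|\Delta_{xy}\|_{L^2([0;T])}\le1$, and is used with the measure $dt/T$ in \cite[Section 6.1]{DH}.
Reading it with the measure $dt$ gives a stronger assumption if $T\ge1$, and amounts to replacing $g$ by $g/\sqrt T$ if $T<1$.
Without the factor $1/T$, the limit $T\to0$ would admit a static hopping of any strength.
\end{Remark}

\subsection{The Floquet operator}

Let $\h=L^2(\R/T\Z,dt/T)$, with its orthonormal basis $e_k(t)=e^{ik\nu t}$, $k\in\Z$.
Let $D=-i\partial_t$, so that $De_k=k\nu e_k$. Its domain is the Sobolev space $H^1\subset L^\infty$.
Scalar products are linear in the second argument.
A function of time is identified with the operator of multiplication by it.

\begin{Def}
The Floquet operator on $\ell^2(\Z^d;\h)$ is
\[
\hat H=D+V_\omega-g\hat\Delta,\qquad (\hat\Delta\psi)(x)=\sum_y\Delta_{xy}\,\psi(y).
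\]
\end{Def}

In the basis $\delta_x\otimes e_k$, this is the operator on $\ell^2(\Z^d\times\Z)$ studied in \cite{DH}:
\begin{equation}\label{EFourier}
(\hat H\psi)(x,k)=(v_x+k\nu)\,\psi(x,k)-g\sum_{y,k'}(e_{k-k'},\Delta_{xy})\,\psi(y,k').
\end{equation}
For $\Omega\subset\Z^d$, let $P_\Omega$ be the projection on $\ell^2(\Omega;\h)$, and let $\hat H_\Omega$ be the restriction of $P_\Omega\hat HP_\Omega$ to this space.

By \eqref{EL2}, the Hilbert--Schmidt norm satisfies
$\|\Delta_{xy}(D-i\kappa)^{-1}\|_\HS^2\le\sum_k(k^2\nu^2+\kappa^2)^{-1}$.
Each row and each column of $\hat\Delta$ has at most $3^d$ non-zero entries, so $\|\hat\Delta(D-i\kappa)^{-1}\|\to0$ as $\kappa\to\infty$.
The same is true if some entries are deleted.
By the Kato--Rellich theorem, $\hat H_\Omega$ is self-adjoint on $\ell^2(\Omega;H^1)$, and its graph norm is equivalent to that of $D$.

Throughout, $z=E+i\eta$ with $E\in\R$ and $0<\eta\le1$.
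We set $G_\Omega(z)=(\hat H_\Omega-z)^{-1}$ and denote its entries by $G_\Omega(x,y;z)$, often omitting $z$.
They map $\h$ into $H^1$.
For $a,b\in\h$, the operator $a\,G_\Omega(x,y)\,b$ is therefore defined on $L^\infty$, and its norms are those of its extension to $\h$.
We will take $a$ and $b$ in the family
\[
\F=\{1\}\cup\{\Delta_{xy}:x,y\in\Z^d\},
\]
which lies in the unit ball of $\h$.

\subsection{Results}

\begin{Theo}\label{Tmain}
There is $\epsilon=\epsilon(d,M)>0$ with the following property. Suppose that
\[
g\,\big(\ln(e+T)\big)^d\le\epsilon\quad\text{under (C1)},\qquad\text{or}\qquad g\,(1+T)\le\epsilon\quad\text{under (C2)}.
\]
Then there is $\mu>0$ such that, almost surely, $\hat H$ has pure point spectrum and each of its eigenvectors $\psi$ satisfies
\begin{equation}\label{Eeigen}
\sup_{y\in\Z^d}\ e^{\mu|y|}\,\|\psi(y)\|_\h<\infty .
\end{equation}
\end{Theo}

\begin{Cor}[Theorem 1 of \cite{DH}]\label{CDH}
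There is $\epsilon'=\epsilon'(d,M)>0$ such that the same conclusion holds for $g<\epsilon'$, provided that $\nu\ge\exp(-g^{-1/(4p+8d)})$ for some $p>2d$ under (C1), or that $\nu\ge1$ under (C2).
\end{Cor}

\begin{proof}
In the first case $T\le2\pi\exp(g^{-1/(16d)})$, so $g(\ln(e+T))^d\le4^dg^{15/16}$.
In the second case $g(1+T)\le(1+2\pi)g$.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}\label{Sproof}

The first proposition collects what we gain by averaging over the disorder.
For $S\subset\Z^d$, let $\E_S$ denote the integration over $(v_u)_{u\in S}$, the other variables being fixed.

\begin{Prop}[Averaging]\label{Paverage}
Let $x,y\in\Omega\subset\Z^d$, with $x=y$ allowed.
\begin{enumerate}
\item If $f$ is a fixed unit vector supported at the site $x$, then
\begin{equation}\label{Eav1}
\E_{\{x\}}\im(f,G_\Omega f)\le C.
\end{equation}
\item If $X,Y$ are Hilbert--Schmidt operators on $\h$ that do not depend on $v_x,v_y$, then
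\begin{equation}\label{Eav2}
\E_{\{x,y\}}\|X\,G_\Omega(x,y)\,Y\|_\HS^{1/2}\le C\,\|X\|_\HS^{1/2}\,\|Y\|_\HS^{1/2}.
\end{equation}
\item If $a,b\in\F$, then
\begin{equation}\label{Eav3}
\E\,\|a\,G_\Omega(x,y)\,b\|_\HS^{1/2}\le C\,(1+T).
\end{equation}
\end{enumerate}
\end{Prop}

\begin{Def}
For $x,y\in\Omega$ and for an integer $L\ge0$, let
\begin{align*}
\tau_\Omega(x,y)&=\sup_z\ \sup_{a,b\in\F}\ \E\,\|a\,G_\Omega(x,y;z)\,b\|_\HS^{1/4},\\
\theta(L)&=\sup\big\{\tau_A(x,y):\ x,y\in A\subset\Lambda_L(x),\ |x-y|=L\big\}.
\end{align*}
\end{Def}

By \eqref{Eav3} and Jensen's inequality,
\begin{equation}\label{Eapriori}
\tau_\Omega(x,y)\le C\,(1+T)^{1/2}.
\end{equation}
The next two propositions say that smallness of $\theta$ at one scale implies localization.

\begin{Prop}[Finite-volume criterion]\label{Pcriterion}
There is $c_0=c_0(d,M)>0$ such that, if
\begin{equation}\label{Ecriterion}
g^{1/2}(L+1)^{2d}\,\theta(L)\le c_0
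\end{equation}
for some integer $L\ge0$, then there are $K<\infty$ and $\mu>0$ with
\begin{equation}\label{Edecay}
\tau_\Omega(x,y)\le Ke^{-\mu|x-y|}\qquad\text{for all }x,y\in\Omega\subset\Z^d .
\end{equation}
\end{Prop}

\begin{Prop}[Pure point spectrum]\label{Pspectrum}
If \eqref{Edecay} holds, then almost surely $\hat H$ has pure point spectrum and all its eigenvectors satisfy \eqref{Eeigen}.
\end{Prop}

It remains to check \eqref{Ecriterion} for the two kinds of driving.

\subsection{$L^2$ driving (C2)}\label{SC2}

Take $L=0$. By \eqref{Eapriori}, $g^{1/2}\theta(0)\le C\big(g(1+T)\big)^{1/2}$.
Hence \eqref{Ecriterion} holds when $g(1+T)$ is small enough.

\subsection{Smooth driving (C1)}

Here we use a box whose size grows with the period.

\begin{Prop}[Decay across one box]\label{Pbox}
Assume (C1). There is $c_1=c_1(d)>0$ such that, if $\ell\ge1$ is an integer with $\ell^d(g+\ell\nu)\le c_1$, and if $L=2\ell(\ell+2)$, then
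\[
\theta(L)\le C\,\ell^{4d}\,(1+T)\,2^{-\ell/4}.
\]
\end{Prop}

For $T\ge2$, choose $\ell=\lceil8\log_2T\rceil$. The hypothesis of the theorem gives
\[
\ell^d(g+\ell\nu)\le C\epsilon+C\,(\ln T)^{d+1}/T .
\]
If the right-hand side is at most $c_1$, Proposition~\ref{Pbox} yields
\[
(L+1)^{2d}\,\theta(L)\le C\,(\ln T)^{8d}/T .
\]
So there is $T_0=T_0(d,M)$ such that \eqref{Ecriterion} holds for all $T\ge T_0$, if $\epsilon$ is small enough.
For $T<T_0$ we have $g(1+T)\le\epsilon(1+T_0)$, and Section~\ref{SC2} applies after decreasing $\epsilon$.
This proves Theorem~\ref{Tmain}. \qed

\section{Averaging over the disorder}\label{Saverage}

We prove Proposition~\ref{Paverage}.
Write $G=G_\Omega(z)$ and $S=\{x,y\}$.
We fix the potential outside $S$, and let the $v_u$, $u\in S$, range over the half-plane $\im v_u\le0$.
If $f=(\hat H_\Omega-z)\psi$, then
\begin{equation}\label{Edissip}
\im(f,\psi)=\eta\|\psi\|^2+\sum_{u\in S}|\im v_u|\,\|\psi(u)\|^2 ,
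\end{equation}
and the adjoint operator obeys the same identity with the opposite sign.
So $G$ exists and is holomorphic in each $v_u$, with $\|G\|\le1/\eta$ and $\im G\ge0$.

A superscript $\circ$ will denote the value at the point where $v_u=-i$ for all $u\in S$.
For $f=P_Sf$, \eqref{Edissip} gives $\|P_SG^\circ f\|^2\le\|f\|\,\|P_SG^\circ f\|$. Thus
\begin{equation}\label{Eabsorb}
\|P_SG^\circ P_S\|\le1 .
\end{equation}
By (RP), $\rho(v)\le C/(\pi(1+v^2))$, and $1/(\pi(1+v^2))$ is the Poisson kernel of the half-plane at the point $-i$.
Therefore
\begin{equation}\label{EPoisson}
\E_S\,h\le C\,h^\circ
\end{equation}
for every bounded continuous function $h\ge0$ that is harmonic in each $v_u$, $u\in S$.

\begin{proof}[Proof of \eqref{Eav1}]
Take $S=\{x\}$ and $h=\im(f,Gf)$ in \eqref{EPoisson}, and use \eqref{Eabsorb}.
\end{proof}

For the second bound we recall the basic properties of the Fredholm determinant \cite[Chapter 3]{Simon}.
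On trace class operators, with norm $\|\cdot\|_1$, the map $Z\mapsto\det(1+Z)$ is holomorphic, and
\[
|\det(1+Z)|\le e^{\|Z\|_1},\qquad |\det(1+Z)|^2=\det(1+Z+Z^*+Z^*Z).
\]
If $Z\ge0$ has eigenvalues $\lambda_j$, then $\det(1+Z)=\prod_j(1+\lambda_j)\ge1+\Tr Z$.

\begin{proof}[Proof of \eqref{Eav2}]
We may assume that $\|X\|_\HS=\|Y\|_\HS=1$. Define $J:\h\oplus\h\to\ell^2(\Omega;\h)$ by
\[
J(f_1,f_2)=\delta_x\otimes X^*f_1+\delta_y\otimes Yf_2 ,
\]
so that $J=P_SJ$ and $\|J\|_\HS^2=2$.
The operator $\Phi=-iJ^*GJ$ is trace class, it satisfies $\Phi+\Phi^*\ge0$, and one of its four blocks is $-iXG(x,y)Y$.
For $\lambda>0$, let $h=\ln|\det(1+\Phi/\lambda)|^2$. The properties just recalled give
\[
\ln\big(1+\|\Phi\|_\HS^2/\lambda^2\big)\ \le\ h\ \le\ \frac2\lambda\|\Phi\|_1\ \le\ \frac4\lambda\|P_SGP_S\| .
\]
In particular the determinant never vanishes, and $h$ is non-negative, bounded and harmonic in each $v_u$.
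By \eqref{Eabsorb} and \eqref{EPoisson}, $\E_Sh\le C/\lambda$.
Since $h\ge\ln2$ when $\|\Phi\|_\HS>\lambda$, this event has conditional probability at most $C/\lambda$. Hence
\[
\E_S\|\Phi\|_\HS^{1/2}\le\int_0^\infty\min(1,C/r^2)\,dr\le C. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{Eav3}]
The potential is now real. The operator $R=(D-E-i)^{-1}$ is given by
\[
(Rf)(t)=i\int_0^\infty e^{(iE-1)r}f(t-r)\,dr .
\]
Its kernel with respect to $dt/T$ is thus bounded by $T/(1-e^{-T})\le1+T$, and so
\begin{equation}\label{Efree}
\|aRb\|_\HS\le1+T\qquad\text{for all }a,b\in\F .
\end{equation}
Let $R$ act at every site. Then $\hat H_\Omega-z=R^{-1}-Q$, where $Q=g\hat\Delta-V_\omega-i(1-\eta)$ is restricted to $\Omega$.
The resolvent identity, used twice, gives
\[
G=R+RQR+RQ\,G\,QR .
\]
Each entry of $Q$ is a combination of two elements of $\F$, with coefficients bounded by $M+1$.
So $aG(x,y)b$ is a combination, with coefficients bounded by $C$, of at most $C$ operators of the forms
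\[
aRb,\qquad(aRa')(Rb),\qquad(aRa')\,G(u,u')\,(b'Rb),\qquad\text{with }a',b'\in\F .
\]
The factors in parentheses are deterministic.
We use the subadditivity of $\|\cdot\|_\HS^{1/2}$, bound the coefficients, and then apply \eqref{Eav2} and \eqref{Efree}.
\end{proof}

\section{The finite-volume criterion}\label{Scriterion}

\begin{proof}[Proof of Proposition \ref{Pcriterion}]
For $n\ge0$, let $\tau(n)$ be the supremum of $\tau_\Omega(x,y)$ over all $\Omega$ and all $x,y\in\Omega$ with $|x-y|\ge n$.
It is finite by \eqref{Eapriori}.
Given $x,y\in\Omega$ with $|x-y|\ge n+L+2$, put
\[
A=\Omega\cap\Lambda_L(x),\qquad B=\Omega\setminus\Lambda_{L+1}(x).
\]
We apply the resolvent identity first to the bonds that leave $A$, and then to the bonds that leave $B$:
\[
a\,G_\Omega(x,y)\,b=g^2\sum_{u,u',w',w}\big[a\,G_A(x,u)\,\Delta_{uu'}\big]\ G_\Omega(u',w')\ \big[\Delta_{w'w}\,G_B(w,y)\,b\big].
\]
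Here $u,u',w',w\in\Omega$ lie at distances $L$, $L+1$, $L+1$, $L+2$ from $x$, and $|u-u'|=|w-w'|=1$.
There are at most $C(L+1)^{2d}$ terms.

The first bracket depends only on the potential in $A$, and the second only on the potential in $B$.
They are thus independent, and neither depends on $v_{u'}$ or $v_{w'}$.
We average over these two variables first, using \eqref{Eav2} and Jensen's inequality.
Since $\|\cdot\|_\HS^{1/4}$ is subadditive and $|w-y|\ge n$, we get
\[
\tau(n+L+2)\le C\,g^{1/2}(L+1)^{2d}\,\theta(L)\,\tau(n).
\]
With $c_0=1/(2C)$, the right-hand side is at most $\tau(n)/2$.
This gives \eqref{Edecay} with $K=2\tau(0)$ and $\mu=(\ln2)/(L+2)$.
\end{proof}

\section{Pure point spectrum}\label{Sspectrum}

We prove Proposition~\ref{Pspectrum}.
Let $G(z)=(\hat H-z)^{-1}$, and let $\sigma_f$ be the spectral measure of $\hat H$ in the vector $f$.

\subsection{Exceptional energies}

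Fix $x$ and let $\Omega=\Z^d\setminus\{x\}$. For $y\in\Omega$, define
\[
\Gamma_y(z)=g\sum_{u:|u-x|=1}G_\Omega(y,u;z)\,\Delta_{ux}.
\]
If $\zeta\in\mathbb C$ and $(\hat H-\zeta)\psi$ is supported at $x$, then $(\hat H_\Omega-\zeta)P_\Omega\psi$ is the vector $u\mapsto g\Delta_{ux}\psi(x)$. Hence
\begin{equation}\label{EGamma}
\Gamma_y(z)\,\psi(x)=\big[G_\Omega(z)(\hat H_\Omega-\zeta)P_\Omega\psi\big](y).
\end{equation}
By \eqref{Edecay} and Fatou's lemma, for every $E$ the variable
\[
N(E)=\liminf_{n\to\infty}\ \sum_{y\in\Omega}e^{\mu|y-x|/4}\,\|\Gamma_y(E+i/n)\|^{1/4}
\]
has finite expectation.
Let $Z_x$ be the set of $E$ such that $N(E)=\infty$ or $E$ is an eigenvalue of $\hat H_\Omega$.
Both conditions are jointly measurable in $E$ and the potential; for the second one, recall that $-i\eta\,G_\Omega(E+i\eta)$ converges strongly, as $\eta\to0$, to the projection on $\ker(\hat H_\Omega-E)$.
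There are countably many eigenvalues, so by Fubini's theorem $Z_x$ almost surely has zero Lebesgue measure.
For $E\notin Z_x$, there are $K_E<\infty$ and a sequence $z_j=E+i\eta_j\to E$ such that
\begin{equation}\label{Egood}
\|\Gamma_y(z_j)\|\le K_E\,e^{-\mu|y-x|}\qquad\text{for all $j$ and all $y\ne x$}.
\end{equation}

Let $f=\delta_x\otimes e_k$. By \eqref{Eav1},
\[
\E_{\{x\}}\,\sigma_f([E-\eta,E+\eta])\le2\eta\ \E_{\{x\}}\im(f,G(E+i\eta)f)\le C\eta ,
\]
so the measure $\E_{\{x\}}\sigma_f$ is absolutely continuous.
The set $Z_x$ does not depend on $v_x$. Therefore, almost surely,
\begin{equation}\label{Enull}
\sigma_{\delta_x\otimes e_k}(Z_x)=0\qquad\text{for all }x\in\Z^d,\ k\in\Z .
\end{equation}
From now on we fix a potential that satisfies \eqref{Enull}.

\subsection{Absence of continuous spectrum}

Let again $f=\delta_x\otimes e_k$.
As $\eta\downarrow0$, $\|G(E+i\eta)f\|^2$ increases to $\int|\lambda-E|^{-2}d\sigma_f(\lambda)$.
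This integral is infinite for $\sigma_f$-almost every $E$.
Indeed, let $F_m$ be the set where it is at most $m$.
Any interval $I$ that meets $F_m$ has $\sigma_f(I)\le m|I|^2$, and cutting each unit interval into small pieces gives $\sigma_f(F_m)=0$.

Take $E\notin Z_x$ for which the integral is infinite, and let $\psi_j=G(z_j)f/\|G(z_j)f\|$, with $z_j$ as in \eqref{Egood}.
Then $(\hat H-E)\psi_j\to0$, so $\|D\psi_j\|$ is bounded.
By \eqref{EGamma} with $\zeta=z=z_j$, we also have
\[
\|\psi_j(y)\|=\|\Gamma_y(z_j)\psi_j(x)\|\le K_E\,e^{-\mu|y-x|}\qquad\text{for }y\neq x.
\]
The unit vectors $\psi_j\in\ell^2(\Z^d\times\Z)$ thus have uniformly small tails, both in frequency and in space.
A subsequence converges in norm, and its limit is an eigenvector of $\hat H$ with eigenvalue $E$.

Together with \eqref{Enull}, this shows that $\sigma_f$ is carried by the countable set of eigenvalues of $\hat H$.
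The vectors $\delta_x\otimes e_k$ form a basis, so the spectrum is pure point.

\subsection{Decay of the eigenvectors}

Let $\psi$ be any eigenvector, with eigenvalue $E$.
Choose $(x,k)$ with $\psi(x,k)\ne0$, and let $\Omega=\Z^d\setminus\{x\}$.
Then $E$ is an atom of $\sigma_{\delta_x\otimes e_k}$, so $E\notin Z_x$ by \eqref{Enull}.
In particular $E$ is not an eigenvalue of $\hat H_\Omega$, and
\[
G_\Omega(z_j)(\hat H_\Omega-E)P_\Omega\psi=\big(1+i\eta_jG_\Omega(z_j)\big)P_\Omega\psi\ \longrightarrow\ P_\Omega\psi .
\]
By \eqref{EGamma} with $\zeta=E$, we obtain $\psi(y)=\lim_j\Gamma_y(z_j)\psi(x)$ for $y\neq x$.
Now \eqref{Egood} gives \eqref{Eeigen}, and Proposition~\ref{Pspectrum} is proved. \qed

\section{Smooth driving (C1)}\label{Ssmooth}

We prove Proposition~\ref{Pbox}.
Fix $z$, and fix $x,y\in A\subset\Lambda_L(x)$ with $|x-y|=L$.
We write $G=G_A(z)$ and $P_u=P_{\{u\}}$, and we work on $\ell^2(A\times\Z)$ as in \eqref{EFourier}.
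There $\hat H_A=\hat V-g\hat\Delta$, with $\hat V(u,k)=v_u+k\nu$.
Under (C1), the matrix elements of $\hat\Delta$ have modulus at most $1$ and only join points at distance at most $1$. Hence $\|\hat\Delta\|\le3^{d+1}$.

Set $\gamma=2\cdot3^{d+1}g$, so that $g\|\hat\Delta\|\le\gamma/2$.
We choose $c_1$ so that the hypothesis $\ell^d(g+\ell\nu)\le c_1$ implies
\begin{equation}\label{Esubcritical}
4(\gamma+\ell\nu)(4\ell+1)^d\le1/2 .
\end{equation}
In particular $\gamma\le1$.

\subsection{Resonant sites and bridges}

\begin{Def}
A point $(u,k)\in A\times\Z$ is \emph{resonant} if $|v_u+k\nu-E|<\gamma$.
Let $\Res$ consist of the resonant points and of the two columns $\{x\}\times\Z$ and $\{y\}\times\Z$.
A \emph{bridge} is a finite sequence in $\Res$ that goes from the first column to the second by jumps of length at most $2\ell$.
\end{Def}

We claim that
\begin{equation}\label{Ebridge}
\PP(\text{there is a bridge})\le(4\ell+1)^d\,2^{-\ell}.
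\end{equation}
Take a bridge with the fewest points.
It has interior points, since $L>2\ell$. They lie outside the two columns, so they are resonant.
Project them on $\Z^d$ and erase the loops.
This gives distinct sites $u_0,\dots,u_n$ with $|u_0-x|\le2\ell$, $|u_n-y|\le2\ell$ and
\[
|u_j-u_{j-1}|\le2\ell,\qquad|v_{u_j}-v_{u_{j-1}}|\le2\gamma+2\ell\nu\qquad(1\le j\le n).
\]
From $L\le2\ell(n+2)$ we get $n\ge\ell$.
There are at most $(4\ell+1)^{d(\ell+1)}$ choices for $u_0,\dots,u_\ell$.
For each choice, integrating over $v_{u_\ell},\dots,v_{u_1}$ in turn shows that the conditions on the potential have probability at most $(4\gamma+4\ell\nu)^\ell$.
Now \eqref{Ebridge} follows from \eqref{Esubcritical}.

\subsection{Decay through a non-resonant layer}

Let $\Pi_j$ be the projection on the points at distance at least $j$ from $\Res$, so that $\Pi_0=1$.
For $j\ge1$ we have $\Pi_jP_y=0$, and the equation $(\hat H_A-z)GP_y=P_y$ gives
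\[
(\hat V-z)\,\Pi_jGP_y=g\,\Pi_j\hat\Delta\,\Pi_{j-1}GP_y .
\]
Since $|\hat V-z|\ge\gamma$ outside $\Res$, it follows that $\|\Pi_jGP_y\|\le\frac12\|\Pi_{j-1}GP_y\|$. Hence
\begin{equation}\label{Elayer}
\|\Pi_\ell\,GP_y\|\le2^{-\ell}\,\|G\| .
\end{equation}

Suppose that there is no bridge.
Let $\Res_x$ be the set of points of $\Res$ that can be reached from $\{x\}\times\Z$ by jumps in $\Res$ of length at most $2\ell$.
It contains the column of $x$, it misses the column of $y$, and $\dist(\Res_x,\Res\setminus\Res_x)\ge2\ell+1$.
Let $\chi$ be the indicator function of the points within distance $\ell$ of $\Res_x$.
Then $P_x\chi=P_x$ and $\chi P_y=0$.

If $\chi$ takes different values at two neighboring points, their distances to $\Res_x$ are $\ell$ and $\ell+1$.
Both points are then at distance at least $\ell$ from all of $\Res$.
Thus $[\chi,\hat\Delta]=[\chi,\hat\Delta]\,\Pi_\ell$, and
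\[
P_xGP_y=P_x[\chi,G]P_y=g\,P_xG\,[\chi,\hat\Delta]\,\Pi_\ell\,GP_y .
\]
Using $g\|[\chi,\hat\Delta]\|\le\gamma\le1$ and \eqref{Elayer}, we find
\begin{equation}\label{Enobridge}
\|G(x,y)\|_\HS\le2^{-\ell}\,\|G\|_\HS^2\qquad\text{if there is no bridge.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pbox}]
Summing \eqref{Eav3}, with $a=b=1$, over the $|A|^2\le C\ell^{4d}$ entries of $G$ gives $\E\|G\|_\HS^{1/2}\le C\ell^{4d}(1+T)$.
We use \eqref{Enobridge} when there is no bridge, and the Cauchy--Schwarz inequality otherwise:
\begin{align*}
\E\|G(x,y)\|_\HS^{1/4}
&\le2^{-\ell/4}\,\E\|G\|_\HS^{1/2}+\PP(\text{there is a bridge})^{1/2}\big(\E\|G(x,y)\|_\HS^{1/2}\big)^{1/2}\\
&\le C\,\ell^{4d}\,(1+T)\,2^{-\ell/4},
\end{align*}
by \eqref{Ebridge} and \eqref{Eav3}.
Under (C1), all the functions in $\F$ are bounded by $3$.
So the same bound, with a larger $C$, holds for $\tau_A(x,y)$, and hence for $\theta(L)$.
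\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH} D.~Abanin, W.~De Roeck and F.~Huveneers.
Theory of many-body localization in periodically driven systems.
\emph{Ann. Physics} 372 (2016), 1--11.

\bibitem{AENSS} M.~Aizenman, A.~Elgart, S.~Naboko, J.~H.~Schenker and G.~Stolz.
Moment analysis for localization in random Schr\"odinger operators.
\emph{Invent. Math.} 163 (2006), 343--413.

\bibitem{AM} M.~Aizenman and S.~Molchanov.
Localization at large disorder and at extreme energies: an elementary derivation.
\emph{Comm. Math. Phys.} 157 (1993), 245--278.

\bibitem{ASFH} M.~Aizenman, J.~H.~Schenker, R.~M.~Friedrich and D.~Hundertmark.
Finite-volume fractional-moment criteria for Anderson localization.
\emph{Comm. Math. Phys.} 224 (2001), 219--253.

\bibitem{BW} J.~Bourgain and W.-M.~Wang.
Anderson localization for time quasi-periodic random Schr\"odinger and wave equations.
\emph{Comm. Math. Phys.} 248 (2004), 429--466.

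\bibitem{CH} J.-M.~Combes and P.~D.~Hislop.
Localization for some continuous, random Hamiltonians in $d$ dimensions.
\emph{J. Funct. Anal.} 124 (1994), 149--180.

\bibitem{DH} R.~Ducatez and F.~Huveneers.
Anderson localisation for periodically driven systems.
arXiv:1607.07353 (2016).

\bibitem{FS} J.~Fr\"ohlich and T.~Spencer.
Absence of diffusion in the Anderson tight binding model for large disorder or low energy.
\emph{Comm. Math. Phys.} 88 (1983), 151--184.

\bibitem{HJS} E.~Hamza, A.~Joye and G.~Stolz.
Dynamical localization for unitary Anderson models.
\emph{Math. Phys. Anal. Geom.} 12 (2009), 381--444.

\bibitem{How} J.~S.~Howland.
Perturbation theory of dense point spectra.
\emph{J. Funct. Anal.} 74 (1987), 52--80.

\bibitem{Simon} B.~Simon.
\emph{Trace Ideals and Their Applications}, second edition.
American Mathematical Society, 2005.

\bibitem{SW} B.~Simon and T.~Wolff.
Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians.
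\emph{Comm. Pure Appl. Math.} 39 (1986), 75--90.

\bibitem{SoW} A.~Soffer and W.-M.~Wang.
Anderson localization for time periodic random Schr\"odinger operators.
\emph{Comm. Partial Differential Equations} 28 (2003), 333--347.

\end{thebibliography}

\end{document}
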